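# Matrix Valued Orthogonal Polynomials for Gelfand Pairs of Rank One as Darboux Transforms of Jacobi Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckman and van Pruijssen attached matrix valued orthogonal polynomials to the multiplicity free systems of a compact Gelfand pair $(G,K)$ of rank one, and showed that they are eigenfunctions of $U(\mathfrak g_c)^K$. We determine exactly for which $K$-types this conclusion holds. The list is longer than theirs and contains types with arbitrarily large multiplicities. For every type on the list we prove that the polynomials are Darboux transforms of scalar Jacobi polynomials with explicit parameters. We also sharpen the degree inequality, with a proof that uses no branching rules, and describe the algebra of all differential operators having the polynomials as eigenfunctions. At the level of spherical functions the transformation exists for every $K$-type.

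## 1 Introduction

Let $\mathbb M$ be the algebra of complex $N\times N$ matrices, and let $W:(-1,1)\to\mathbb M$ be integrable and almost everywhere positive definite. There are polynomials $P_n\in\mathbb M[x]$ of degree $n$, with invertible leading coefficient, that are orthogonal for the form $\int P^\dagger WQ\,dx$. The operators $D\in\mathbb M[x,\partial]$ satisfying
$$DP_n=P_n\Lambda_n(D),\qquad \Lambda_n(D)\in\mathbb M,\quad n\in\mathbb N,$$
form an algebra $\mathcal D(W)$, studied by Grünbaum and Tirao [GT]. The matrix Bochner problem asks when $\mathcal D(W)$ contains an operator of order two.

One source of solutions is the Darboux transformation, in which a fixed differential operator carries a diagonal matrix of classical polynomials of degree $n$ to $P_n$. Casper and Yakimov [CY] proved, under a positivity condition, that this gives all solutions for which $\mathcal D(W)$ is *full*. Fullness means that the sizes of the matrix algebras in the central localization of $\mathcal D(W)$ add up to $N$. Solutions of a different kind exist as well [BP].

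A second source is harmonic analysis. Following examples in [Koo, GPT, KPR1], Heckman and van Pruijssen [HP] constructed solutions for all multiplicity free systems of rank one. Later work has treated these families in more detail [PR] and passed to higher rank [HNOO, vP, KPR2, PP]. Individual multiplicity free $K$-types have been classified for Hermitian symmetric spaces [HZZ]. All these papers keep the hypothesis of multiplicity one. The whole algebra $\mathcal D(W)$ has been computed for a $2\times2$ family on spheres by Zurrián [Z]. Our goals are to find the optimal hypothesis for the theorem of [HP], and to show that all resulting polynomials also come from the first source.

Let $(G,K)$ be a compact connected Gelfand pair of rank one, with $G$ simply connected. We assume $\dim G/K\ge3$, since otherwise everything is scalar. These pairs are listed in Table 1, together with the fundamental spherical weight $\sigma=\lambda_{\rm sph}$. The fundamental weights $\varpi_i$ of $G$ and $\omega_i$ of $K$ are numbered as in [HP]. For $\mu=\sum\mu_i\omega_i$, let $\operatorname{rk}\mu$ be the number of nonzero $\mu_i$.

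Fix $\mu\in P_K^+$. Write $m_\lambda=m_\lambda(\mu)$ for the multiplicity of the $K$-module $V_\mu$ in the $G$-module $V_\lambda$, and put $m_\lambda=0$ for nondominant $\lambda$. The *well* $P_G^+(\mu)=\{\lambda: m_\lambda>0\}$ is the disjoint union of the rays $\nu+\mathbb N\sigma$, where $\nu$ runs through a finite set $B(\mu)$, the *bottom*. The degree is defined by $d(\nu+n\sigma)=n$. We call $\mu$ *flat* if $m_\lambda$ is constant on each ray.

Let $\mathcal H$ be the space of $G$-finite functions $\Phi:G\to\operatorname{End}V_\mu$ with $\Phi(kgk')=\pi_\mu(k)\Phi(g)\pi_\mu(k')$. For the inner product $\int_G\operatorname{tr}(\Phi^\dagger\Psi)$ it is the orthogonal sum of the spaces
$$\mathcal H_\lambda=\operatorname{span}\{g\mapsto \iota^\dagger\pi_\lambda(g)\iota' : \iota,\iota'\in\operatorname{Hom}_K(V_\mu,V_\lambda)\},\qquad\dim\mathcal H_\lambda=m_\lambda^2 .$$
For $\mu=0$ we get a polynomial algebra $\mathbb C[x]$, where $x(G)=[-1,1]$ and $x(e)=1$. Haar measure becomes a multiple of $(1-x)^\alpha(1+x)^\beta dx$. For $k\in\mathbb N$ put
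$$w_k(x)=(1-x)^{\alpha+\lfloor k/2\rfloor}(1+x)^{\beta+\lceil k/2\rceil},\qquad r_k=\tfrac12(\alpha+\beta+k+1).$$
Let $p_n^k$ be the monic Jacobi polynomials for $w_k$. Let $L_k=(x^2-1)\partial^2+\cdots$ be the Jacobi operator, normalized by $L_kp_n^k=(n+r_k)^2p_n^k$.

For every $\mu$ the $\mathbb C[x]$-module $\mathcal H$ is free of finite rank $N$ (Lemma 3.1). A basis $\Psi_1,\dots,\Psi_N$ gives a weight $W=(\operatorname{tr}\Psi_i^\dagger\Psi_j)\,w_0$ and a homomorphism $U(\mathfrak g_c)^K\to\mathbb M[x,\partial]$. The theorem of [HP] gives statement (1) below for $\mu$ on a multiplicity free face.

**Theorem 1.1.** *The following are equivalent.*

1. *For some basis of $\mathcal H$ over $\mathbb C[x]$, the algebra $U(\mathfrak g_c)^K$ is mapped into $\mathcal D(W)$.*
2. *The weight $\mu$ is flat.*
3. *The weight $\mu$ occurs in Table 1.*

| $G$ | $K$ | $\sigma$ | $\mu$ |
|---|---|---|---|
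| $\mathrm{SU}(n+1)$, $n\ge2$ | $\mathrm S(\mathrm U(n)\times \mathrm U(1))$ | $\varpi_1+\varpi_n$ | any |
| $\mathrm{Spin}(n+1)$, $n\ge3$ | $\mathrm{Spin}(n)$ | $\epsilon_1$ | any |
| $\mathrm{USp}(2n)$, $n\ge3$ | $\mathrm{USp}(2n-2)\times\mathrm{USp}(2)$ | $\varpi_2$ | $\operatorname{rk}\mu\le2$ or $\mu_1=0$ |
| $\mathrm F_4$ | $\mathrm{Spin}(9)$ | $\varpi_1$ | $\operatorname{rk}\mu\le1$ or $\mu\in\mathbb N\omega_1+\mathbb N\omega_2$ |
| $\mathrm{Spin}(7)$ | $\mathrm G_2$ | $\varpi_3$ | $\operatorname{rk}\mu\le1$ |
| $\mathrm G_2$ | $\mathrm{SU}(3)$ | $\varpi_1$ | $\operatorname{rk}\mu\le1$ |

*Table 1: The flat $K$-types.*

Apart from the face $\mu_1=0$ in the symplectic line, this is the list of multiplicity free faces of [HP, Thm. 1.1]. The additional face has rank $n-1$, and for $n\ge4$ the multiplicities on it are unbounded.

For flat $\mu$ we use a basis of $\bigoplus_{\nu\in B(\mu)}\mathcal H_\nu$ in (1), and denote the weight and the polynomials by $W^\mu$ and $P_n^\mu$. In the multiplicity free case they are those of [HP].

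To state the main result, let $s$ be the Weyl group element that sends $\sigma$ to $-\sigma$ and preserves the set of positive roots orthogonal to $\sigma$. We shall see that for each $\lambda$ in the well there is a unique $k(\lambda)\in\mathbb N$ such that
$$\bar\lambda=s\lambda+k(\lambda)\sigma$$
lies in the well and has the same degree as $\lambda$. Except for the pairs $(\mathrm{Spin}(2n),\mathrm{Spin}(2n-1))$ and $(\mathrm{Spin}(7),\mathrm G_2)$, the weight $\sigma$ is a root. In that case $\bar\lambda=\lambda$ and $k(\lambda)=\langle\lambda,\sigma^\vee\rangle$.

Let $\lambda_1,\dots,\lambda_N$ be the list in which each $\lambda$ is repeated $m_\lambda^2-m_{\lambda-\sigma}^2$ times, and put $k_j=k(\lambda_j)$. For flat $\mu$ this list runs through the bottom.

**Theorem 1.2.** *For every $\mu\in P_K^+$ there are differential operators $S_j:\mathbb C[x]\to\mathcal H$ such that the functions*
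$$S_jp_n^{k_j}\in\mathcal H_{\lambda_j+n\sigma}+\mathcal H_{\bar\lambda_j+n\sigma}\qquad(1\le j\le N,\ n\in\mathbb N)$$
*form a basis of $\mathcal H$. If $\mu$ is flat, the operator $S=(S_1,\dots,S_N)\in\mathbb M[x,\partial]$ satisfies*
$$S\operatorname{diag}(p_n^{k_1},\dots,p_n^{k_N})=P_n^\mu C_n\tag{1.1}$$
*with $C_n\in\mathbb M$ invertible for every $n\in\mathbb N$.*

The operators $S_j$ are built explicitly from the Casimir operator. The theorem leads to a sharper form of the degree inequality. Put $d^*(\lambda)=k(\lambda)-d(\lambda)$.

**Theorem 1.3.** *Let $\mu$ be flat. If $x\mathcal H_\lambda$ is not orthogonal to $\mathcal H_{\lambda'}$, then*
$$|d(\lambda')-d(\lambda)|\le1\qquad\text{and}\qquad|d^*(\lambda')-d^*(\lambda)|\le1 .$$

For multiplicity free faces the first inequality is [HP, Thm. 1.2]. It was obtained there by computing every bottom, for $\mathrm F_4$ with a computer, and the authors asked for an explanation through differential equations or algebraic geometry. Our proof combines the two and needs no knowledge of the bottom.

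Finally let $N_k$ be the number of indices $j$ with $k_j=k$. The algebra
$$\mathcal D_0=\prod_k\operatorname{Mat}_{N_k}(\mathbb C[L_k])$$
acts block diagonally on $\mathbb C^N$-valued functions.

**Theorem 1.4.** *Let $\mu$ be flat. The operator $S$ can be chosen so that its kernel $\mathcal K$ on smooth functions on $(-1,1)$ is finite dimensional and $D\mapsto S^{-1}DS$ is an isomorphism*
$$\mathcal D(W^\mu)\cong\{A\in\mathcal D_0: A\mathcal K\subset\mathcal K\}.$$
*The right side contains an ideal of finite codimension in $\mathcal D_0$. In particular $\mathcal D(W^\mu)$ is full, and it is commutative if and only if the $k_j$ are distinct.*

For $(\mathrm{Spin}(n+1),\mathrm{Spin}(n))$ all bottom weights have the same first coordinate, so there is a single block of size $N$. When $N>1$, the commutative algebra found in [HP] therefore has infinite codimension in $\mathcal D(W^\mu)$.

When $\mu$ is multiplicity free and $\sigma$ is a root, fullness could also be deduced from the Harish-Chandra homomorphism. Then [CY] would give a transformation with unspecified parameters, invertible for almost all $n$. We do not use [CY].

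Section 2 contains an example. Sections 3 and 4 prove (1)$\Rightarrow$(2)$\Leftrightarrow$(3) in Theorem 1.1. Section 5 constructs the $S_j$. Section 6 proves Theorem 1.3 and completes Theorems 1.1 and 1.2, and Section 7 proves Theorem 1.4.

## 2 The pair $(G,K)=(\mathrm G_2,\mathrm{SU}(3))$

This section illustrates the results and is not used later. Here $\alpha=\beta=2$. For $\mu=m\omega_1$ the bottom consists of the weights $(m-l)\varpi_1+l\varpi_2$ with $0\le l\le m$ [HP, §2]. Their parameters $k=2m+l$ are distinct, so $\mathcal D(W^\mu)$ is commutative.

Take $m=1$. On the Cartan circle, with $x=\cos t$, a spherical function acts on the two summands of $\mathbb C^3=\mathbb C\oplus\mathbb C^2$ by scalars $\cos^2(t/2)f_1(x)$ and $\cos(t/2)f_2(x)$. Restricting the representations of dimension $7$ and $14$ to a short root $\mathrm{SU}(2)$ gives the bottom functions
$$(f_1,f_2)=(1,1)\qquad\text{and}\qquad(f_1,f_2)=(1,\tfrac12(3x-1)).$$
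So the elements of degree at most $n$ are the pairs with $\deg f_1\le n$, $\deg f_2\le n+1$ and $f_1(1)=f_2(1)$. In these coordinates the weight is proportional to $(1-x)^2(1+x)^3\operatorname{diag}(1+x,4)$, and we may take
$$S=\begin{pmatrix}1-(1-x)\partial&1\\ 1&\tfrac12(3x-1)-\tfrac14(1-x^2)\partial\end{pmatrix}.$$

Indeed, apply the two columns to the Jacobi polynomials of degree $n\ge1$ with parameters $(3,3)$ and $(3,4)$ respectively. One integration by parts shows that both results are orthogonal to $(1,1)$, to $((1-x)g,0)$ for $\deg g\le n-2$, and to $(0,(1-x)g)$ for $\deg g\le n-1$. These pairs span the elements of degree less than $n$.

## 3 The well and the leading coefficients

We recall some structure from [HP, §§1, 3]. Let $T=\exp\mathbb RH$ be a Cartan circle and let $M$ be its centralizer in $K$, which is connected. Then $G=KTK$, and some element of $K$ sends $H$ to $-H$. We take a maximal torus of $G$ inside $MT$. There is a standard parabolic subalgebra $\mathfrak m_c\oplus\mathfrak t_c\oplus\mathfrak n$ with $\mathfrak g_c=\mathfrak k_c\oplus\mathfrak t_c\oplus\mathfrak n$.

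Write $\xi_M$ for the restriction of a weight $\xi$ to the maximal torus of $M$. Since $\sigma$ is primitive, the kernel of this restriction is $\mathbb Z\sigma$. Normalize the Killing form and $H$ so that
$$(\sigma,\sigma)=1,\qquad \xi(H)=i\,a(\xi),\qquad\text{where } a(\xi)=(\xi,\sigma).$$
Then $x(\exp tH)=\cos t$ and $\rho=\rho_M+r_0\sigma$. The zonal spherical function of $V_{n\sigma}$ is a multiple of $p_n^0$.

The space $V_\lambda^{\mathfrak n}$ is the eigenspace of $-iH$ for its largest eigenvalue $a(\lambda)$. It is an irreducible $M$-module of highest weight $\lambda_M$, and it generates $V_\lambda$ under $K$. We use the stability theorem ([HP, §3], [Ki, Cor. 4.10]), due to Wallach and Kostant for symmetric pairs:
$$m_{\lambda+n\sigma}(\mu)\ \text{ is nondecreasing in } n,\text{ with limit }\ [V_\mu|_M:V_{\lambda_M}].\tag{3.1}$$

Thus $\nu\mapsto\nu_M$ is a bijection from $B(\mu)$ to the set of $M$-types of $V_\mu$. The involution $s$ has a representative in $K$, so it permutes these types. This proves that $\bar\lambda$ exists and is unique. We have
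$$k(\lambda)=a(\lambda)+a(\bar\lambda),\qquad\overline{\lambda+\sigma}=\bar\lambda+\sigma,\qquad k(\lambda+\sigma)=k(\lambda)+2 .$$

A linear map between free $\mathbb C[x]$-modules of finite rank is a *differential operator* if it is annihilated by a power of $D\mapsto Dx-xD$. In bases, these are precisely the matrices over $\mathbb C[x,\partial]$. The elements of $U(\mathfrak g_c)^K$ have this property on $\mathcal H$. Among them is the Casimir operator $\Omega$, which we normalize to act on $\mathcal H_\lambda$ by
$$c(\lambda)=|\lambda+\rho|^2 .$$
For $\mu=0$ it equals $L_0$. The double commutator $[[\Omega,x],x]$ is a function independent of $\mu$, so in every basis $\Omega=(x^2-1)\partial^2+\cdots$.

A nonzero $\Phi\in\mathcal H$ is determined by the finite sum $\Phi(\exp tH)=\sum_be^{ibt}u_b$, where $u_b\in\operatorname{End}_MV_\mu$. We call the largest $b$ with $u_b\neq0$ the *height* of $\Phi$, and the corresponding $u_b$ its *leading coefficient* $\ell(\Phi)$.

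**Lemma 3.1.**

1. *Every nonzero element of $\mathcal H_\lambda$ has height $a(\lambda)$. The map $\ell$ identifies $\mathcal H_\lambda$ with $F_\lambda=X_\lambda\otimes\overline{X_\lambda}$, for a subspace $X_\lambda\subset\operatorname{Hom}_M(V_{\lambda_M},V_\mu)$ of dimension $m_\lambda$.*
2. *For $0\ne\Phi\in\mathcal H_\lambda$ and $n\in\mathbb N$ there is a unique $\Phi^{(n)}\in\mathcal H_{\lambda+n\sigma}$ with the same leading coefficient. If $q\in\mathbb C[x]$ has degree $n$, then $q\Phi$ is a nonzero multiple of $\Phi^{(n)}$ plus components of smaller height.*
3. *There are $\Phi_j\in\mathcal H_{\lambda_j}$ whose leading coefficients form a basis of $\operatorname{End}_MV_\mu$. The $\Phi_j^{(n)}$ form a basis of $\mathcal H$ over $\mathbb C$, and the $\Phi_j$ form a basis over $\mathbb C[x]$.*

*Proof.* Because $V_\lambda^{\mathfrak n}$ generates $V_\lambda$ under $K$, the map $\iota^\dagger\mapsto v=\iota^\dagger|_{V_\lambda^{\mathfrak n}}$ is injective. Let $X_\lambda$ be its image. The coefficient of $e^{ia(\lambda)t}$ in $\iota^\dagger\pi_\lambda(\exp tH)\iota'$ is $vv'^\dagger$. This proves (1).

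Distinct weights with the same value of $a$ have distinct $M$-types. Hence leading coefficients of different components cannot cancel. Now $q\Phi$ has height $a(\lambda)+n$, and its leading coefficient is a nonzero multiple of $\ell(\Phi)$. This gives (2).

In particular $F_\lambda\subset F_{\lambda+\sigma}$ and $X_\lambda\subset X_{\lambda+\sigma}$. By (3.1), the $F_\lambda$ along each ray exhaust the corresponding simple factor of $\operatorname{End}_MV_\mu$. A basis adapted to these chains gives the $\Phi_j$, and the $\Phi_j^{(n)}$ are then a basis by (1). By (2) and induction on the height, so are the $x^n\Phi_j$. ∎

**Proposition 3.2.** *Statement (1) of Theorem 1.1 implies that $\mu$ is flat.*

*Proof.* Let $Y$ be the complex span of the given basis. The spaces $Y_n=Y+xY+\dots+x^nY$ are stable under $U(\mathfrak g_c)^K$. Each operator $D$ from this algebra acts on $Y_n/Y_{n-1}\cong Y$ by a matrix $\Lambda_n(D)$ that is polynomial in $n$. The centre $Z$ of $U(\mathfrak g_c)$ acts on this quotient through the infinitesimal characters of a multiset $I_n$ of $N$ weights in the well.

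We first determine $I_n$. We have $\Lambda_n(\Omega)=n^2+O(n)$, while $c(\nu+m\sigma)=m^2+O(m)$. So $I_n-n\sigma$ stays bounded, and it equals some fixed multiset $I$ infinitely often. For $z\in Z$, the polynomial identity
$$\operatorname{tr}\Lambda_n(z)=\sum_{\xi\in I}z(\xi+n\sigma+\rho)$$
then holds for all $n\in\mathbb N$. By linear independence of characters, $I_n+\rho$ and $I+n\sigma+\rho$ define the same multiset of Weyl group orbits.

Therefore each $\xi+n\sigma+\rho$ with $\xi\in I$ is regular for all $n\ge0$, and it is dominant for large $n$. Since $\sigma$ takes only the values $0$ and $1$ on simple coroots, this sequence cannot leave the dominant chamber without meeting a wall. Hence $I_n=I+n\sigma$ for all $n$. Counting the dimensions of the $\mathcal H_\lambda$ gives $I=\{\lambda_1,\dots,\lambda_N\}$.

So $Y$ has a basis with $\Psi_j\in\mathcal H_{\lambda_j}$. Regard the $\Psi_j$ and the $\Phi_j$ as functions from $T$ to $\operatorname{End}_MV_\mu\cong\mathbb C^N$. Both are bases over $\mathbb C[x]$, so their determinants differ by a nonzero constant. Comparing the coefficients of $\exp(it\sum_j a(\lambda_j))$ shows that the $\ell(\Psi_j)$ are independent. By dimension,
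$$F_\lambda=F_{\lambda-\sigma}\oplus\ell(Y\cap\mathcal H_\lambda).$$

The algebra $U(\mathfrak g_c)^K$ maps onto $\operatorname{End}_KV_\lambda$, so it acts on $F_\lambda$ through all endomorphisms of the second tensor factor. Thus $\ell(Y\cap\mathcal H_\lambda)=X'\otimes\overline{X_\lambda}$ for some $X'\subset X_\lambda$. If $X'=X_\lambda$, then $m_{\lambda-\sigma}=0$. Otherwise $X_{\lambda-\sigma}\otimes\overline{X_{\lambda-\sigma}}$ maps onto the nonzero space $(X_\lambda/X')\otimes\overline{X_\lambda}$, which forces $m_{\lambda-\sigma}=m_\lambda$. ∎

## 4 The flat $K$-types

We prove (2)$\Leftrightarrow$(3) in Theorem 1.1. A multiplicity free type is flat. By the classical interlacing rules and [HP, Thm. 1.1], this accounts for all of Table 1 except the face $\mu_1=0$. Only the last four lines need attention, and there $\sigma$ is a fundamental weight.

Call $(\lambda,\mu)$ a *jump* if $m_\lambda(\mu)>m_{\lambda-\sigma}(\mu)$. Then $\mu$ fails to be flat precisely when it has two jumps on one ray. The next argument uses factoriality, as in the theory of extended weight monoids [A, PP].

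**Lemma 4.1.** *In the last four lines of Table 1, a sum of jumps is a jump. Consequently, if $\mu$ is not flat, then neither is $\mu+\mu'$ for any $\mu'\in P_K^+$.*

*Proof.* Let $R\subset\mathbb C[G_c]$ be the algebra of invariants under a maximal unipotent subgroup of $K_c$ on the left and one of $G_c$ on the right. It is graded, with $\dim R_{\lambda,\mu}=m_\lambda(\mu)$. The ring $\mathbb C[G_c]$ is factorial, and taking invariants under a connected group without characters preserves factoriality [PV, Thm. 3.17].

Let $f$ span $R_{\sigma,0}$. Its factors are homogeneous, $\sigma$ is fundamental, and elements with $\lambda=0$ are constant. So $f$ is prime. The jumps are the degrees occurring in the graded domain $R/fR$, and hence they are closed under addition. For the last assertion, add a jump of $\mu'$ to two jumps of $\mu$ on one ray. ∎

### The pair $(\mathrm{USp}(2n),\mathrm{USp}(2n-2)\times\mathrm{USp}(2))$

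Write $\lambda=(a_1,\dots,a_n)$ and $\mu=(b_1,\dots,b_n)$ in the standard coordinates, so that $\sigma=(1,1,0,\dots,0)$ and $b_n=\mu_n$. Put
$$A_1=a_1-\max(a_2,b_1),\qquad A_n=\min(a_n,b_{n-1}),$$
$$A_i=\min(a_i,b_{i-1})-\max(a_{i+1},b_i)\qquad(1<i<n).$$
Lepowsky's rule ([Kn, Thm. 9.50], [HP, §5]) says that $m_\lambda=0$ unless all $A_i\ge0$. In that case $m_\lambda$ is the multiplicity of $\operatorname{Sym}^{b_n}\mathbb C^2$ in the $\mathrm{SU}(2)$-module $\bigotimes_i\operatorname{Sym}^{A_i}\mathbb C^2$.

Suppose $\mu_1=0$, that is, $b_1=b_2$. Then $A_2\ge0$ forces $a_2\ge b_1\ge a_3$. So $A_1=a_1-a_2$ and $A_2=0$, and no $A_i$ changes when $\sigma$ is added. Thus $\mu$ is flat. The choice $a_i=b_{i-1}$ for $i\ge3$ gives $A_i=\mu_{i-1}$, so the multiplicities on this face are unbounded for $n\ge4$.

Now let $\mu=\omega_1+\omega_i+\omega_j$ with $1<i<j\le n$, and take $\lambda=(b_1,b_2,b_2,b_3,\dots,b_{n-1})$. Then $A_1=A_2=0$ and $(A_3,\dots,A_n,b_n)=(\mu_2,\dots,\mu_n)$, so $m_\lambda=1$. Adding $\sigma$ changes $A_1$ and $A_2$ to $1$, and gives $m_{\lambda+\sigma}=2$. By Lemma 4.1, no weight outside the table is flat.

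### The pair $(\mathrm G_2,\mathrm{SU}(3))$

The module $V_{\varpi_1}$ contains the type $\omega_2$, and $V_{\varpi_2}$ contains $\omega_1$ and $\omega_1+\omega_2$. So $(\varpi_2,\omega_1+\omega_2)$ and $(\varpi_2,\omega_1)+(\varpi_1,\omega_2)$ are two jumps on one ray. By Lemma 4.1, no weight of rank two is flat.

### The pair $(\mathrm{Spin}(7),\mathrm G_2)$

The modules $V_{\varpi_1}$, $V_{\varpi_2}$ and $V_{\varpi_1+\varpi_3}$ restrict as $7$, $7+14$ and $7+14+27$. Hence
$$(\varpi_1,\omega_1)+(\varpi_2,\omega_2)\qquad\text{and}\qquad(\varpi_2,\omega_1)+(\varpi_1+\varpi_3,\omega_2)$$
are two jumps on one ray. Again no weight of rank two is flat.

### The pair $(\mathrm F_4,\mathrm{Spin}(9))$

The fundamental representations have the following $K$-types, each once [MP].

| $\lambda$ | dimension | $K$-types |
|---|---|---|
| $\varpi_1$ | $26$ | $0,\ \omega_1,\ \omega_4$ |
| $\varpi_2$ | $273$ | $\omega_1,\ \omega_2,\ \omega_3,\ \omega_4,\ \omega_1+\omega_4$ |
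| $\varpi_3$ | $1274$ | $\omega_2,\ \omega_3,\ \omega_1+\omega_3,\ \omega_1+\omega_4,\ \omega_2+\omega_4$ |
| $\varpi_4$ | $52$ | $\omega_2,\ \omega_4$ |

All these pairs except $(\varpi_1,0)$ are jumps. The type $\omega_3$ occurs twice in $V_{\varpi_1}\otimes V_{\varpi_4}=V_{\varpi_1+\varpi_4}\oplus V_{\varpi_2}\oplus V_{\varpi_1}$, so $(\varpi_1+\varpi_4,\omega_3)$ is a jump too. Each line below therefore gives two jumps differing by $(\sigma,0)$:
$$\begin{array}{ll}
(\varpi_3,\omega_1+\omega_3),&(\varpi_1,\omega_1)+(\varpi_3,\omega_3);\\
(\varpi_2,\omega_1+\omega_4),&(\varpi_1,\omega_1)+(\varpi_2,\omega_4);\\
(\varpi_3,\omega_2+\omega_4),&(\varpi_1,\omega_4)+(\varpi_3,\omega_2);\\
(\varpi_2,\omega_3)+(\varpi_4,\omega_i),\quad&(\varpi_1+\varpi_4,\omega_3)+(\varpi_2,\omega_i)\qquad(i=2,4).
\end{array}$$
This excludes every sum of two distinct fundamental weights other than $\omega_1+\omega_2$. Lemma 4.1 finishes the classification. ∎

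## 5 The Darboux transformation

In this section $\mu$ is arbitrary. We isolate components of a tensor product by polynomials in the Casimir operator, an idea that goes back to Kostant [Ko]. These polynomials depend on the degree $n$. The symmetry $s$ allows us to express that dependence through the Jacobi operator.

**Lemma 5.1.** *Let $D:\mathbb C[x]\to\mathcal H$ be a differential operator, let $k\in\mathbb N$, and let $\Xi$ be a finite $s$-stable subset of the real span of the weights. There is a differential operator $D^{\Xi,k}$ such that, for all $n\in\mathbb N$,*
$$D^{\Xi,k}p_n^k=\prod_{\xi\in\Xi}\Big(\Omega-c\big((n+\tfrac k2)\sigma+\xi\big)\Big)\,Dp_n^k .$$

*Proof.* Since $s\sigma=-\sigma$ and $s\rho_M=\rho_M$, the polynomial
$$\prod_{\xi\in\Xi}\big(z-|y\sigma+\rho_M+\xi|^2\big)$$
is even in $y$. Write it as $\sum f_{ij}z^iy^{2j}$ and put $D^{\Xi,k}=\sum f_{ij}\Omega^iDL_k^j$. Applying this to $p_n^k$ substitutes $y=n+r_k$, which gives the formula. ∎

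**Proposition 5.2.** *Let $\lambda\ne0$, let $0\ne\Phi\in\mathcal H_\lambda$, and let $k\ge1$. There are differential operators $S(\zeta):\mathbb C[x]\to\mathcal H$, affine in $\zeta\in\mathbb C$, such that*
$$S(\zeta)p_n^k\in\mathcal H_{\lambda+n\sigma}+\mathcal H_{s\lambda+(n+k)\sigma}\qquad\text{for all }\zeta\text{ and }n.$$
*For $\zeta=(n+k+r_0)^2$, the function $S(\zeta)p_n^k$ is a nonzero multiple of $\Phi^{(n)}$.*

*Proof.* We use the standard inequality
$$c(m\sigma+\xi)<c(m\sigma+\lambda)\quad\text{for $m\in\mathbb N$ and every weight $\xi\neq\lambda$ of $V_\lambda$}.\tag{5.1}$$
It holds because $|\xi|\le|\lambda|$ and $m\sigma+\rho$ is strictly dominant. It applies to $\xi=s\lambda$, since $a(\lambda)>0$ implies $s\lambda\neq\lambda$.

First consider multiplication by the polynomial $w_k/w_0$, which has degree $k$. By orthogonality, $(w_k/w_0)p_n^k$ is a combination of $p_n^0,\dots,p_{n+k}^0$. The coefficient of $p_n^0$ is nonzero, because $\int p_n^kp_n^0w_k\,dx\ne0$. Apply Lemma 5.1 for the trivial $K$-type, with $\Xi=\{(j-\frac k2)\sigma:0<j<k\}$. We obtain $Q\in\mathbb C[x,\partial]$ with
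$$Qp_n^k=u_np_n^0+v_np_{n+k}^0,\qquad u_n\ne0 .$$

Next consider $q\mapsto q\Phi$. The function $p_m^0\Phi$ consists of matrix coefficients of $V_{m\sigma}\otimes V_\lambda$. So it lies in the sum of the $\mathcal H_{m\sigma+\xi}$, where $\xi$ runs through the weights of $V_\lambda$. Apply Lemma 5.1 with parameter $0$, taking for $\Xi$ the set of these weights other than $\lambda$ and $s\lambda$. We obtain $R:\mathbb C[x]\to\mathcal H$ with
$$Rp_m^0\in\mathcal H_{\lambda+m\sigma}+\mathcal H_{s\lambda+m\sigma}.$$
By Lemma 3.1(2) and (5.1), the first component is a nonzero multiple of $\Phi^{(m)}$.

The function $R(L_0-\zeta)Qp_n^k$ thus has components only at
$$\lambda+n\sigma,\qquad s\lambda+(n+k)\sigma,\qquad\lambda+(n+k)\sigma,\qquad s\lambda+n\sigma .$$
Define
$$S(\zeta)=\big(R(L_0-\zeta)Q\big)^{\Xi,k},\qquad\Xi=\{\lambda+\tfrac k2\sigma,\ s\lambda-\tfrac k2\sigma\}.$$
This removes the last two components. It multiplies the first by
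$$\big(c(\lambda+n\sigma)-c(\lambda+(n+k)\sigma)\big)\big(c(\lambda+n\sigma)-c(s\lambda+n\sigma)\big)\ne0 .$$
For $\zeta=(n+k+r_0)^2$, the operator $L_0-\zeta$ kills $p_{n+k}^0$ but not $p_n^0$. Then only the first component remains. ∎

*Proof of the first assertion of Theorem 1.2.* For $\mu=0$ take $S_1=1$. Otherwise all $\lambda_j\ne0$ and all $k_j\ge1$. Apply Proposition 5.2 to $\Phi_j$ and $k_j$, obtaining operators $S_j(\zeta_j)$. Since $s\lambda_j+k_j\sigma=\bar\lambda_j$, they map the Jacobi polynomials into the required spaces.

Fix $\lambda$ in the well, and consider the pairs $(j,n)$ with $\lambda_j+n\sigma\in\{\lambda,\bar\lambda\}$. Each $j$ occurs at most once, because $d(\lambda)=d(\bar\lambda)$. The corresponding $\Phi_j^{(n)}$ form a basis of $\mathcal H_\lambda+\mathcal H_{\bar\lambda}$, and the corresponding $S_j(\zeta_j)p_n^{k_j}$ lie in this space. Their determinant is a polynomial in $(\zeta_1,\dots,\zeta_N)$. It is nonzero by the last sentence of Proposition 5.2.

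There are countably many such determinants, so some point of $\mathbb C^N$ avoids all their zeros. That point gives the required $S_j$. ∎

Give the domain of $S_j$ the inner product with weight $w_{k_j}$. Each $\mathcal H_\lambda$ is orthogonal to all but finitely many $S_jp_n^{k_j}$. Hence $S_j$ has an adjoint $S_j^\dagger:\mathcal H\to\mathbb C[x]$. Since multiplication by $x$ is symmetric, $S_j^\dagger$ is again a differential operator.

## 6 The degree inequality

We start with a symmetry of scalar operators. Let $D\in\mathbb C[x,\partial]$ and $k,l\in\mathbb N$. Call $e\in\mathbb Z$ a *shift* of $D$ if $p_{n+e}^l$ occurs in the expansion of $Dp_n^k$ for some $n$.

**Lemma 6.1.** *Suppose $D\ne0$ has finitely many shifts, the smallest being $e_0$ and the largest $e_1$. Then $e_0+e_1=k-l$. If $0$ is the only shift, then $k=l$ and $D\in\mathbb C[L_k]$.*

*Proof.* We have $Dx^n=h(n)x^{n+e_1}+\text{lower terms}$, for a nonzero polynomial $h$. The adjoint $D^\dagger$ for the weights $w_k$ and $w_l$ is a differential operator on $\mathbb C[x]$, with largest shift $-e_0$.

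Test against polynomials vanishing to high order at $\pm1$ and integrate by parts. This gives $D^\dagger=w_k^{-1}D^*w_l$, where $D^*$ is the formal adjoint. At infinity $w_k$ behaves like a multiple of $x^{2r_k-1}$, and $(x\partial)^*=-x\partial-1$. Therefore
$$D^\dagger x^n=\pm\bar h(-n-e_1-2r_l)\,x^{n+e_1+l-k}+\text{lower terms},$$
with the plus sign if $k=l$. So $-e_0=e_1+l-k$.

If $0$ is the only shift, then $k=l$, and $D$ and $D^\dagger$ act on $p_n^k$ by $h(n)$ and $\bar h(n)$. The displayed formula gives $h(n)=h(-n-2r_k)$. Hence $h$ is a polynomial in $(n+r_k)^2$. ∎

From now on $\mu$ is flat. We call $\lambda$ and $\lambda'$ *linked* if $x\mathcal H_\lambda$ is not orthogonal to $\mathcal H_{\lambda'}$. This relation is symmetric. For linked weights, $\lambda'-\lambda$ is zero or a weight of $V_\sigma$. So $\tau=a(\lambda'-\lambda)$ satisfies $|\tau|\le1$, with equality only for $\lambda'=\lambda\pm\sigma$. Let $\delta$ be the least positive value of $a$ on the roots.

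**Lemma 6.2.** *For linked weights, $d(\lambda')-d(\lambda)\ge1-(1-\tau)/\delta$, provided $\lambda'\ne\lambda$.*

*Proof.* Let $\Gamma=\bigoplus\Gamma_\lambda$ be the space of $G$-finite functions $F:G\to V_\mu$ with $F(kg)=\pi_\mu(k)F(g)$, decomposed into isotypic parts under right translation. It is a torsion free module over the algebra $\mathcal A=\bigoplus\mathcal A_{m\sigma}$ of $G$-finite functions on $K\backslash G$. Let $f\in\mathcal A_\sigma$ be a highest weight vector. It is annihilated by $\mathfrak m_c\oplus\mathfrak n$.

Write $\lambda=\nu+n\sigma$ with $n=d(\lambda)$. Multiplication by $f^n$ embeds $\Gamma_\nu^{\mathfrak n}$ in $\Gamma_\lambda^{\mathfrak n}$. By flatness the dimensions agree, so every element of $\Gamma_\lambda^{\mathfrak n}$ is divisible by $f^n$.

The columns of an element of $\mathcal H_\lambda$ lie in $\Gamma_\lambda$, and $x\in\mathcal A_\sigma+\mathbb C$. So the $G$-module $\mathcal A_\sigma\Gamma_\lambda$ contains a highest weight vector $F$ of weight $\lambda'$. It is a sum of products
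$$(Y_1\cdots Y_pf)(Y'_1\cdots Y'_qF_0),\qquad F_0\in\Gamma_\lambda^{\mathfrak n},$$
where the $Y_i$ and $Y_i'$ are root vectors in the nilradical opposite to $\mathfrak n$. Comparing eigenvalues of $H$ gives $p+q\le b$, where $b=\lfloor(1-\tau)/\delta\rfloor$.

We must show that $d(\lambda')\ge n+1-b$, and may assume $n+1-b>0$. Each derivation lowers the order of divisibility by $f$ by at most one. If $p=0$, the first factor supplies an extra $f$. If $p\ge1$, then $q\le b-1$. In both cases the product is divisible by $f^{n+1-b}$. Thus $F/f^{n+1-b}$ is a highest weight vector in $\Gamma$, and $\lambda'-(n+1-b)\sigma$ lies in the well. ∎

*Proof of Theorem 1.3.* Let $\lambda=\nu+n\sigma$ and $\lambda'=\nu'+n'\sigma$ be distinct linked weights, with $\nu,\nu'\in B(\mu)$. Put $k=k(\nu)$ and $l=k(\nu')$. By symmetry, the first inequality follows from $n'-n\ge-1$.

If $\sigma$ is a root, then $a=\frac12\langle\cdot,\sigma^\vee\rangle$, so $\delta\ge\frac12$ and $\tau\in\frac12\mathbb Z$. For $G=\mathrm{Spin}(2m)$ we have $\delta=1$ and $\tau\in\mathbb Z$. For $(\mathrm{Spin}(7),\mathrm G_2)$ we have $\delta=\frac23$ and $\tau\in\{\pm\frac13,\pm1\}$. Lemma 6.2 therefore gives
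$$n'-n\ge0\quad\text{if }\tau>0,\qquad\qquad n'-n\ge-1\quad\text{if }\tau\in\{0,-\tfrac13\}.\tag{6.1}$$
If $\tau=-1$, then $n'=n-1$.

There remains $\tau=-\frac12$, where $\sigma$ is a root. Then $a(\nu)=k/2$ and $a(\nu')=l/2$. Moreover, for each $m$ the functions $S_jp_m^k$ with $\lambda_j=\nu$ span $\mathcal H_{\nu+m\sigma}$, and likewise for $\nu'$. So there are $i,j$ with $\lambda_j=\nu$ and $\lambda_i=\nu'$ such that $n'-n$ is a shift of $D=S_i^\dagger xS_j$.

Every shift $e$ of $D$ comes from a linked pair $(\nu+m\sigma,\ \nu'+(m+e)\sigma)$. The value of $\tau$ for that pair is $e+(l-k)/2$. It is congruent to $\frac12$ modulo $1$, and hence equals $\pm\frac12$. By Lemma 6.1 the smallest and largest of these values add up to zero. So $n'-n+1$ is also a shift, and it has $\tau=\frac12$. Now (6.1) gives $n'-n+1\ge0$. This proves the first inequality.

For the second, return to arbitrary $\tau$. Since $k(\bar\nu)=k(\nu)$, there are $i,j$ with $k_j=k$ and $k_i=l$ such that $n'-n$ is a shift of $S_i^\dagger xS_j$. By the first inequality, its extreme shifts satisfy $-1\le e_0\le e_1\le1$. Lemma 6.1 gives
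$$d^*(\lambda')-d^*(\lambda)=n'-n+l-k=(n'-n)-e_0-e_1\in[-e_1,-e_0]\subset[-1,1].\qquad∎$$

*End of the proofs of Theorems 1.1 and 1.2.* Put $\mathcal H^n=\bigoplus_{d(\lambda)=n}\mathcal H_\lambda$. These spaces are mutually orthogonal and stable under $U(\mathfrak g_c)^K$. By flatness each has dimension $N$, and the $\Phi_j$ are a basis of $\mathcal H^0$. Theorem 1.3 gives
$$\mathcal H^0+x\mathcal H^0+\dots+x^n\mathcal H^0\subset\mathcal H^0\oplus\dots\oplus\mathcal H^n .$$
By Lemma 3.1(3) the dimensions are equal. So in the basis $(\Phi_j)$, the space $\mathcal H^n$ is the column span of $P_n^\mu$. This proves (2)$\Rightarrow$(1). The functions $S_jp_n^{k_j}$ form another basis of $\mathcal H^n$, which is (1.1). ∎

## 7 The differential equations

We prove Theorem 1.4. By the preceding paragraph, $\mathcal D(W^\mu)$ consists of the differential operators on $\mathcal H$ that preserve every $\mathcal H^n$.

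Let $\mathcal S_k$ be the space of all differential operators $R:\mathbb C[x]\to\mathcal H$ with $Rp_n^k\in\mathcal H^n$ for all $n$. It is a left $\mathcal D(W^\mu)$-module and a right $\mathbb C[L_k]$-module.

**Lemma 7.1.** *The module $\mathcal S_k$ is free of rank $N_k$ over $\mathbb C[L_k]$. Formula (1.1), with all $C_n$ invertible, remains true if the $S_j$ with $k_j=k$ are replaced by any basis of $\mathcal S_k$.*

*Proof.* The map $R\mapsto(S_i^\dagger R)_i$ is $\mathbb C[L_k]$-linear. It is injective on $\mathcal S_k$, because the $S_ip_n^{k_i}$ span $\mathcal H^n$. The operator $S_i^\dagger R$ has no shift other than $0$. By Lemma 6.1 it vanishes if $k_i\ne k$, and it lies in $\mathbb C[L_k]$ if $k_i=k$. So $\mathcal S_k$ is free of rank at most $N_k$.

Apply a basis of $\mathcal S_k$ to $p_n^k$. The span of the results contains the $N_k$ independent functions $S_jp_n^k$ with $k_j=k$. Hence the rank is $N_k$ and the two spans agree. ∎

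*Proof of Theorem 1.4.* Choose the columns of $S$ to be bases of the modules $\mathcal S_k$. Then $S$ satisfies (1.1), and so it is a bijection $\mathbb C[x]^N\to\mathcal H$.

By Lemma 6.1 we have $S^\dagger S\in\mathcal D_0$. Its block with index $k$ is a positive definite matrix at every value $L_k=(n+r_k)^2$. So the determinant $\Delta_k\in\mathbb C[L_k]$ of this block is nonzero. The central element $\Delta=(\Delta_k)_k$ of $\mathcal D_0$ factors as
$$\Delta=\operatorname{adj}(S^\dagger S)\,S^\dagger S .$$
Hence $\mathcal K\subset\ker\Delta$. Thus $\mathcal K$ is finite dimensional and is annihilated by the ideal $\Delta\mathcal D_0$, which has finite codimension. Also, every local solution of $Sf=0$ extends analytically to $(-1,1)$, because $\Delta$ is singular only at $\pm1$.

Let $D\in\mathcal D(W^\mu)$. Then $DS_j\in\mathcal S_{k_j}$, so $DS=SA$ for a unique $A\in\mathcal D_0$. This identity of differential operators shows that $A\mathcal K\subset\mathcal K$. The map $D\mapsto A$ is an injective homomorphism.

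Conversely, let $A\in\mathcal D_0$ preserve $\mathcal K$. We use the division argument familiar from scalar Darboux transformations [BHY]. Put $\mathcal R=\mathbb C(x)[\partial]$. The left module $\mathcal R^N/\mathcal R^NS$ is a quotient of $\mathcal R^N/\mathcal R^N\Delta$, so it has finite dimension over $\mathbb C(x)$. By the existence theorem for linear differential equations at a generic point, an element of it that annihilates all local solutions of $S$ is zero.

The rows of $SA$ annihilate $\mathcal K$. Therefore $SA=DS$ for some matrix $D$ over $\mathcal R$. Since $S$ is onto, $D$ preserves $\mathcal H$ and so has polynomial coefficients. Since $A$ preserves the column span of $\operatorname{diag}(p_n^{k_1},\dots,p_n^{k_N})$, the operator $D$ preserves $\mathcal H^n$. Thus $D\in\mathcal D(W^\mu)$.

We have identified $\mathcal D(W^\mu)$ with an algebra between $\Delta\mathcal D_0$ and $\mathcal D_0$. Its central localization is therefore $\prod_k\operatorname{Mat}_{N_k}(\mathbb C(L_k))$. As $\sum_k N_k=N$, it is full, and it is commutative exactly when all $N_k\le1$. ∎

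## 8 Conclusions

In rank one, flatness is the exact condition under which spherical functions give matrix valued orthogonal polynomials that are eigenfunctions of all of $U(\mathfrak g_c)^K$. Each resulting family is a Darboux transform of Jacobi polynomials. The bottom of the well determines the Jacobi parameters, and it determines $\mathcal D(W^\mu)$ up to finite codimension.

Theorem 1.4 cuts out $\mathcal D(W^\mu)$ by finitely many linear conditions, but we have no closed formula for the space $\mathcal K$ on which they depend. Such a formula would give generators for the algebra, and would help to decompose $W^\mu$ into irreducible weights. For a type that is not flat, Theorem 1.2 still produces the spherical functions. We have not determined when (1.1) can hold for a basis that is compatible with the Casimir operator alone. Higher rank is not treated here.
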